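# Exact correctors for generic Hamiltonians in the stationary ergodic setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cell problem of a convex stationary ergodic Hamiltonian in any space dimension, assuming that the underlying action of $\mathbb R^N$ is free. After the addition of a generic smooth stationary potential, an exact corrector with stationary increments exists and is unique for every slope outside the flat part of the effective Hamiltonian. It is the limit of the discounted approximations, depends continuously on the slope, and gives the first order term in homogenization. The same holds for generic almost periodic and quasi-periodic potentials.

## 1. Introduction

Let $\mathbb R^N$ act ergodically on a probability space $\Omega$, and let $H$ be a continuous stationary Hamiltonian, convex and superlinear in the momentum. For a slope $P\in\mathbb R^N$, the cell problem is
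$$H(x,P+Dv,\omega)=\overline H(P)\qquad\text{in }\mathbb R^N,$$
where $\overline H$ is the effective Hamiltonian of [RT, So]. An *exact corrector* is a Lipschitz random function that solves this equation almost surely and has a stationary gradient of mean zero. In periodic media correctors always exist [LPV], and they are the starting point of weak KAM theory. In random media they may fail to exist [LS].

Davini and Siconolfi began a random version of weak KAM theory with the purpose of deciding when correctors exist. They settled the one-dimensional case [DS0]. In any dimension they proved that, in the interior of the *flat part* $\{\overline H=\min\overline H\}$, a corrector exists if and only if the classical Aubry set is nonempty [DS1, DS2].

Much less is known outside the flat part. Cardaliaguet and Souganidis [CS] found sublinear solutions when $P$ is an extreme point of a sublevel of $\overline H$. Their solutions are built on an enlarged probability space, and they remark that they do not expect stationary increments in general. Correctors that are functions of the environment have been obtained, under the name of Busemann functions, in planar models with independence [HN, BCK, JRS]. Those arguments use the ordering of minimizers in the plane. For almost periodic Hamiltonians approximate correctors exist [Is], while the recent study [LTZ] of exact ones is one-dimensional.

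We prove that the cell problem is well posed outside the flat part for a Hamiltonian that is generic in the sense of Mañé [Ma, BC]. Fix any free ergodic action and any $H$. For a residual set of smooth stationary potentials $V$, the Hamiltonian $H+V$ has exactly one corrector at **every** slope outside its flat part (Theorem 3.3). There is no restriction on the dimension, and no mixing or strict convexity assumption. The discounted approximations converge to this corrector, as they do to a selected solution in the compact case [DFIZ]. The sublevels of the effective Hamiltonian are strictly convex. The result is a generic one: it does not decide the question for a prescribed medium, such as an i.i.d. one.

The proof compares two solutions living in the same environment. As in [DH, CS], weak limits provide solutions on an extension of $\Omega$. If any two of them coincide, they are functions of $\omega$; this is the Yamada–Watanabe scheme, applied to Busemann functions in [JRS]. To force coincidence we lower the intrinsic length along sparse, long, thin tubes. Highways of this kind go back to [HM]; see also [AB]. Here they serve as bottlenecks for the minimizers of all solutions at once.

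The main point is that a bottleneck must catch the origin with a probability that stays bounded below as the perturbation tends to zero, uniformly in $P$. Two facts give this. The rise of $\overline H$ caused by the highways adjusts the size of their basins to their density, whatever the shape of $\overline H$. Moreover, the highways can be placed so that no solution avoids more than a small proportion of them.

The paper is organized as follows. Section 2 fixes the notation. Section 3 recalls the metric tools and states the results. In Section 4 we reduce them to a perturbation statement, which is proved in Section 5. Section 6 lists some open questions, and the Appendix treats the almost periodic case.

## 2. Preliminaries

We use the following symbols.

| Symbol | Meaning |
|---|---|
| $B_R(x)$, $B_R$ | closed balls of radius $R$ centered at $x$ and at $0$ |
| $\lvert E\rvert$, $\#E$ | Lebesgue measure and cardinality |
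| $\mathcal H^1(\xi)$ | Euclidean length of a Lipschitz curve $\xi$ |
| $\operatorname{osc}_E w$ | $\sup_E w-\inf_E w$ |
| $\varrho_\delta$ | a smooth probability density supported in $B_\delta$ |

Spaces of continuous functions carry the topology of locally uniform convergence.

Throughout, $(\Omega,\mathcal F,\mathbb P)$ is a standard Borel probability space with a jointly measurable, measure preserving, ergodic action $(\tau_x)_{x\in\mathbb R^N}$. The action is assumed to be *free*: for almost every $\omega$, $\tau_x\omega\ne\omega$ for all $x\neq0$. Freeness enters only through the Rokhlin lemma for $\mathbb R^N$-actions [Li], which we use in the following form.

**Theorem 2.1.** *For every cube $Q$ there is a measurable, equivariant random set of points $\Pi(\omega)$ such that the cubes $y+Q$, $y\in\Pi(\omega)$, have disjoint interiors and cover the origin with probability at least $9/10$.*

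A Lipschitz random function $v$ is *admissible* if it has stationary increments and $\mathbb E[v(x)-v(0)]=0$ for all $x$. It is then almost surely sublinear at infinity [DS2, Section 2].

We also use a standard fact about random variables in Polish spaces. If $(G,u_k)$ converges in law to $(G,\Psi(G))$, with $\Psi$ a Borel map, then $u_k\to\Psi(G)$ in probability.

## 3. Stochastic Hamilton–Jacobi equations

We work under the hypotheses of [DS2]:

- (H1) $\omega\mapsto H(\cdot,\cdot,\omega)\in C(\mathbb R^N\times\mathbb R^N)$ is measurable;
- (H2) $H$ is convex in $p$;
- (H3) $\alpha(|p|)\le H(x,p,\omega)\le\beta(|p|)$, with $\alpha,\beta$ continuous and superlinear;
- (H4) the minimizers of $H(x,\cdot,\omega)$ form a set with empty interior;
- (H5) $H(\cdot+z,\cdot,\omega)=H(\cdot,\cdot,\tau_z\omega)$ for all $z$ and $\omega$.

Solutions are meant in the viscosity sense. The number $\overline H(P)$ is the least $a$ for which $H(x,P+Dv,\omega)\le a$ has an admissible solution. The least level at which $H(x,Du,\omega)\le a$ has some Lipschitz solution equals a constant $c_f$ on an invariant set $\Omega_f$ of probability one. For $a>c_f$ and $\omega\in\Omega_f$, set
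$$\sigma_a(x,q)=\max\{\langle p,q\rangle: H(x,p,\omega)\le a\},\qquad L_a(\xi)=\int\sigma_a(\xi,\dot\xi).$$
Let $S_a(x,y)$ be the infimum of $L_a$ over curves from $x$ to $y$. Let $h_a$ be the support function of $\{\overline H\le a\}$. The next facts are in [DS1, Sections 4 and 5] and [DS2, Section 3].

**Theorem 3.1.** *The function $\overline H$ is convex and superlinear, and $\min\overline H=c_f$. Let $a>c_f$.*

*(i) Almost surely, $t^{-1}S_a(tx,ty)\to h_a(y-x)$ locally uniformly in $(x,y)$ as $t\to\infty$.*

*(ii) For $\omega\in\Omega_f$, every subsolution of $H(x,Du,\omega)=a$ satisfies $u(y)-u(x)\le S_a(x,y)$. Every solution satisfies $u(x)=\min_{y\in\partial Q}\{u(y)+S_a(y,x)\}$ for $x$ in a cube $Q$.*

Above the level $c_f$ the metric is uniformly nondegenerate.

**Lemma 3.2.** *Given $0<\mu\le1$ and $a_1$, let $I=[c_f+\mu,a_1+2]$. There is $K\ge2$, depending only on $\alpha,\beta,\mu,a_1$, such that for $\omega\in\Omega_f$ and $b\le a$ in $I$*
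$$|\sigma_a(x,q)|\le K|q|,\qquad K^{-1}(a-b)|q|\le\sigma_a(x,q)-\sigma_b(x,q)\le K(a-b)|q|.$$
*There is also a $K$-Lipschitz function $\varphi$ such that, for every continuous $a(\cdot):\mathbb R^N\to I$ and every curve $\xi$ from $x$ to $y$,*
$$\int\sigma_{a(\xi)}(\xi,\dot\xi)\ \ge\ \varphi(y)-\varphi(x)+K^{-1}\mathcal H^1(\xi).\tag{3.1}$$

**Proof.** By (H2) and (H3), the sublevels up to level $a_1+2$ lie in a fixed ball, and $H$ is uniformly Lipschitz in $p$ on bounded sets. This gives the first bound and the lower bound on $\sigma_a-\sigma_b$, at all levels above $c_f+\mu/2$. The upper bound follows from the concavity of $a\mapsto\sigma_a(x,q)$. Finally take $\varphi=S_{c_f+\mu/2}(0,\cdot)$ and use the lower bound. ∎

By (3.1) and lower semicontinuity, this length has minimizers between any two points, also among curves confined to a closed convex set. Comparison with segments shows that
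$$\text{every subarc of a minimizer has Euclidean length at most }2K^2\text{ times its chord.}\tag{3.2}$$

Let $\mathcal V$ be the space of measurable $V:\Omega\to\mathbb R$ whose realizations $V(x,\omega):=V(\tau_x\omega)$ are smooth in $x$, with each derivative bounded uniformly in $(x,\omega)$. With the corresponding sup norms it is a complete metric space. We write $\overline H_V$ for the effective Hamiltonian of $H+V$. It is nondecreasing in $V$ and $1$-Lipschitz in $V$ for the sup norm. For $\lambda>0$, let $v_\lambda$ be the bounded solution of
$$\lambda v+(H+V)(x,P+Dv,\omega)=0.$$
It is stationary, and $\lambda v_\lambda$ and $Dv_\lambda$ are bounded uniformly in $\lambda$.

Our main result is the following.

**Theorem 3.3.** *There is a residual set $\mathcal G\subset\mathcal V$ such that, for every $V\in\mathcal G$ and every $P$ with $\overline H_V(P)>\min\overline H_V$:*

*(i) the equation $(H+V)(x,P+Dv,\omega)=\overline H_V(P)$ has an exact corrector $\chi_P$ with $\chi_P(0)=0$, and it is almost surely the only one, even on extensions of $\Omega$;*

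*(ii) $v_\lambda-v_\lambda(0)\to\chi_P$ in probability in $C(\mathbb R^N)$ as $\lambda\to0$;*

*(iii) $P\mapsto\chi_P$ is continuous in probability, and the set $\{\overline H_V\le\overline H_V(P)\}$ is strictly convex.*

The corrector describes the oscillations in the homogenization limit.

**Corollary 3.4.** *Let $V\in\mathcal G$ and let $g$ be continuous. For $t>0$ let $u^t$ be equi-Lipschitz random solutions of $u^t+(H+V)(x/t,Du^t,\omega)=g$. Suppose that, as $t\to0$, they converge almost surely and locally uniformly to a deterministic solution $u$ of $u+\overline H_V(Du)=g$. Let $E$ be a bounded Borel set on which $\overline H_V(Du)>\min\overline H_V$. Then, for every $R$,*
$$\sup_{|y|\le R}\Big|\frac{u^t(x+ty,\omega)-u^t(x,\omega)}{t}-\langle Du(x),y\rangle-\chi_{Du(x)}(y,\tau_{x/t}\omega)\Big|\longrightarrow0$$
*in measure on $E\times\Omega$.*

## 4. Stationary pairs of solutions

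Consider triples $(G,u,u')$, where $G\in C(\mathbb R^N\times\mathbb R^N)$ and $u,u'$ are continuous functions vanishing at $0$. The group $\mathbb R^N$ acts continuously on them by $G\mapsto G(\cdot+z,\cdot)$ and $u\mapsto u(\cdot+z)-u(z)$.

**Definition 4.1.** Let $\mathcal J(V,P,a)$ be the set of invariant probability measures $\nu$ on triples such that:

- $G$ has the law of $H+V$;
- almost surely, $u$ and $u'$ solve $G(x,Du)=a$ in $\mathbb R^N$;
- $\mathbb E_\nu[u(x)+u'(x)]=2\langle P,x\rangle$ for all $x$.

We call $(V,P,a)$ *$(R,\delta,\kappa)$-rigid* if $\nu\big(\operatorname{osc}_{B_R}(u-u')<\delta\big)>\kappa$ for every $\nu\in\mathcal J(V,P,a)$.

**Lemma 4.2.** *Let $V_k$ be uniformly bounded potentials whose realizations converge in probability to those of $V$. Let $P_k\to P$ and $a_k\to a$. Any sequence $\nu_k\in\mathcal J(V_k,P_k,a_k)$ has a weak limit point in $\mathcal J(V,P,a)$. In particular, if $(V,P,a)$ is $(R,\delta,\kappa)$-rigid, so is $(V_k,P_k,a_k)$ for large $k$.*

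**Proof.** The solutions are equi-Lipschitz, so the sequence is tight. Invariance and the mean pass to the limit. So does the equation, by Skorokhod's representation and the stability of viscosity solutions. The last assertion follows because the event defining rigidity is open. ∎

**Lemma 4.3.** *(i) If $\mathcal J(V,P,a)\ne\emptyset$, then $\overline H_V(P)\le a$.*

*(ii) Let $u_\lambda=\langle P,\cdot\rangle+v_\lambda-v_\lambda(0)$. Every limit point of the law of $(H+V,u_\lambda)$, as $\lambda\to0$, is the law of an invariant pair $(G,u)$ with $G(x,Du)=\overline H_V(P)$ and $\mathbb Eu=\langle P,\cdot\rangle$.*

**Proof.** By Jensen's inequality, $\mathbb E_\nu[(u+u')/2\mid G]-\langle P,\cdot\rangle$ is an admissible subsolution at level $a$. This proves (i).

For (ii), include $-\lambda v_\lambda(0)$ in the passage to the limit, and call its limit $a$. The limit law is invariant, $a$ is unchanged by translations, $G(x,Du)=a$, and $\mathbb Eu=\langle P,\cdot\rangle$. By ergodicity $\mathbb E[a\mid G]=\mathbb Ea$, so the argument for (i) gives $\overline H_V(P)\le\mathbb Ea$.

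Conversely, let $w$ be an admissible subsolution at level $\overline H_V(P)$. For small $t>0$, the function $w_t=w-t\sqrt{1+|x|^2}$ tends to $-\infty$ and is a subsolution at level $\overline H_V(P)+Ct$. By comparison,
$$v_\lambda\ge w_t-\max w_t-\lambda^{-1}(\overline H_V(P)+Ct).$$
Hence $a\le\overline H_V(P)$ almost surely, and equality follows. ∎

For measurable $f:\Omega\to[0,1]$ and $\varepsilon,\delta>0$, define
$$W_f(\omega)=\varepsilon\int\varrho_\delta(y)\,f(\tau_y\omega)\,dy .$$
Then $0\le W_f\le\varepsilon$. For fixed $\delta$, $W_f\to0$ in $\mathcal V$ as $\varepsilon\to0$, uniformly in $f$. The next statement is proved in Section 5.

**Proposition 4.4.** *Given $0<\mu\le1$ and $a_1$, there are $\kappa,C_0>0$, depending only on $N,\alpha,\beta,\mu,a_1$, with the following property. For all $R>0$, $0<\delta\le1$ and $0<\varepsilon\le\mu/2$, there is $f$ such that $W=W_f$ makes $(W,P,\overline H_W(P))$ $(R,C_0\delta,\kappa)$-rigid whenever $c_f+4\mu\le\overline H(P)\le a_1$.*

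**Proof of Theorem 3.3.** For $j\in\mathbb N$ let $\mathcal U_j=\{V:\sup|V|<j\}$. Let $\kappa_j$ be the constant of Proposition 4.4 for the data $\alpha-j$, $\beta+j$, $\mu=1/(8j)$ and $a_1=j$. Let $\mathcal O_{j,k}$ consist of the $V\in\mathcal U_j$ for which $(V,P,\overline H_V(P))$ is $(k,1/k,\kappa_j)$-rigid whenever
$$\min\overline H_V+1/j\le\overline H_V(P)\le j .$$
This set is open, by Lemma 4.2 and compactness of the range of $P$. It is dense in $\mathcal U_j$: apply Proposition 4.4 to $H+V$ with $R=k$ and $C_0\delta\le1/k$, and let $\varepsilon\to0$. Therefore
$$\mathcal G=\mathcal V\setminus\bigcup_{j,k}(\mathcal U_j\setminus\mathcal O_{j,k})$$
is residual. Fix $V\in\mathcal G$. We claim that
$$\text{if }a=\overline H_V(P)>\min\overline H_V,\text{ then }\nu(u=u')=1\text{ for every }\nu\in\mathcal J(V,P,a).\tag{4.1}$$

Taking $j$ large and letting $k\to\infty$ gives $\nu(u=u')\ge\kappa_j>0$. Suppose that the invariant event $\{u\ne u'\}$ also has positive probability. Condition $\nu$ on it and on its complement. By ergodicity the law of $G$ does not change, so we get elements of $\mathcal J(V,P',a)$ and $\mathcal J(V,P'',a)$, respectively. Here $P$ is a convex combination of $P'$ and $P''$ with positive weights. By Lemma 4.3(i) and convexity, $\overline H_V(P')=a$. Then the first conditioned measure must give positive probability to $\{u=u'\}$, which is absurd. This proves (4.1).

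Take a limit law from Lemma 4.3(ii), and two copies of $u$ that are conditionally independent given $G$. They define an element of $\mathcal J(V,P,a)$, so they coincide. Hence $u=\Psi_P(G)$ for a Borel map $\Psi_P$, and
$$\chi_P(\cdot,\omega)=\Psi_P\big((H+V)(\cdot,\cdot,\omega)\big)-\langle P,\cdot\rangle$$
is an exact corrector. Let $(G,u')$ be any invariant pair with the same law of $G$, the same level and the same mean. Applying (4.1) to $(G,\Psi_P(G),u')$ gives $u'=\Psi_P(G)$. This proves (i). It also identifies all limit laws in Lemmas 4.2 and 4.3(ii), which gives (ii) and the continuity in (iii).

Finally, suppose that a segment $[P,P']$ lies in $\{\overline H_V=a\}$. The law of $(G,\Psi_P(G),\Psi_{P'}(G))$ belongs to $\mathcal J(V,(P+P')/2,a)$. By (4.1) the two solutions agree, and taking means gives $P=P'$. ∎

**Proof of Corollary 3.4.** Take $x$ uniformly distributed in a ball containing $E$, independently of $\omega$. Let $G$ be the realization of $H+V$ at $\tau_{x/t}\omega$, and put $U^t(y)=t^{-1}(u^t(x+ty)-u^t(x))$. The law of $(x,G)$ is a product measure that does not depend on $t$.

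Let $(x,G,U)$ be a limit in law of $(x,G,U^t)$. Given $x$, the pair $(G,U)$ is invariant, because a translation by $z$ amounts to replacing $x$ by $x+tz$. It satisfies $G(y,DU)=g(x)-u(x)=\overline H_V(Du(x))$. Weak convergence of $Du^t$ gives $\mathbb E[U\mid x]=\langle Du(x),\cdot\rangle$. By the uniqueness just proved, $U=\Psi_{Du(x)}(G)$ for almost every $x\in E$. The last remark of Section 2 concludes the proof. ∎

## 5. Highways

We keep $\mu,a_1,R,\delta,\varepsilon$ as in Proposition 4.4, and $K,\varphi$ as in Lemma 3.2. Constants denoted by $C$, $C_i$, $\kappa_i$ and $\eta$, and those implicit in $O(\cdot)$, depend only on $N,\alpha,\beta,\mu,a_1$. "Rigid" means $(R,C_0\delta,\kappa)$-rigid. Put
$$J=[c_f+2\mu,\,a_1+2],\qquad\mathcal K=\{P: c_f+3\mu\le\overline H(P)\le a_1+1\}.$$
For a potential $0\le W\le\varepsilon$, let $L_a^W,S_a^W,h_a^W$ be the objects associated with $H+W$. Thus $L^W_a(\xi)=\int\sigma_{a-W(\xi)}(\xi,\dot\xi)$, and raising $W$ shortens curves. Lemma 3.2 and (3.2) give, for $b\le a$ in $J$,
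$$K^{-1}(a-b)|q|\le h^W_a(q)-h^W_b(q)\le C(a-b)|q|,\tag{5.1}$$
and the same bounds for $S^W_a(x,x+q)-S^W_b(x,x+q)$.

Fix an integer $m$ so that $r:=\varepsilon m$ is large in terms of the constants above. A *type* is a pair $(b,e)$ with $b\in m^{-1}\mathbb Z\cap J$, $e\in\mathbb Z^N$ and $m\le|e|\le2m$. Let $\mathcal P(b,e)$ be the compact set of slopes such that
$$c_f+4\mu\le\overline H(P)\le a_1,\qquad|\overline H(P)-\varepsilon-b|\le\tfrac1m,\qquad h_{\overline H(P)}(e)-\langle P,e\rangle\le2K\sqrt N.$$
These finitely many sets cover the slopes in Proposition 4.4. Indeed, it suffices to choose $e$ within distance $\sqrt N$ of an outer normal of length $3m/2$ to the sublevel of $\overline H$ at $P$. We treat one type at a time.

**Proposition 5.1.** *Let $(b,e)$ be a type, $W=W_f$ and $\vartheta>0$. Assume $\overline H_W+\vartheta\le\overline H+1/m$ on $\mathcal K$. There is $f'\ge f$ such that $W'=W_{f'}$ satisfies*
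$$\mathbb E(f'-f)\le\vartheta,\qquad\overline H_{W'}\le\overline H_W+\vartheta\ \text{ on }\mathcal K,$$
*and $(W',P,\overline H_{W'}(P))$ is rigid for every $P\in\mathcal P(b,e)$.*

**Proof of Proposition 4.4.** Start from $f=0$ and apply Proposition 5.1 to each type in turn. Take the numbers $\vartheta$ with sum at most $1/m$. By Lemma 4.2 and compactness, rigidity for the types already treated persists if the next $\vartheta$ is small enough. ∎

The rest of the section proves Proposition 5.1. We choose, in this order, a small $\rho>0$, a large $\Theta$, a small $\theta>0$, a large length $\ell$ and a large integer $n$. Each may depend on all the data and on the previous choices. Set
$$s=r\ell=\varepsilon m\ell .$$
A highway will have length of order $m\ell$ and will save a cost of order $s$. Errors of order $\ell$ are negligible, because $r$ is large.

The hypothesis on $W$ and convexity give $\{\overline H\le a-1/m\}\subset\{\overline H_W\le a\}$ for $a\in[c_f+3\mu+1/m,\,a_1+1]$. For such $a$, therefore,
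$$0\le h_a(q)-h^W_a(q)\le C|q|/m.\tag{5.2}$$

### The construction

Call $x$ *regular* if $\omega\in\Omega_f$ and
$$|S^{W^\circ}_a(y,y')-h^{W^\circ}_a(y'-y)|\le\Theta^{-2}\max\{\Theta\ell,\,|y-x|,\,|y'-x|\}\tag{5.3}$$
for $W^\circ\in\{0,W\}$, $a\in J$ and all $y,y'$. Call $x$ *good* if this holds with twice the right-hand side. By Theorem 3.1(i) and (5.1), for $\ell$ large the origin is regular with probability at least $1-\theta$. Points within distance $\Theta\ell$ of a regular point are good. If $z$ is good and $y,y'\in B_{3\Theta\ell}(z)$, the error in (5.3) is at most $\ell/m$.

For good $z$, the *highway* $\gamma_z$ is a minimizer of $L_b$ from $z$ to $z+\ell e$ among the curves in $[z,z+\ell e]+B_{4K^2\ell}$. We select it measurably and equivariantly. Divide the segment into $m$ equal parts and join the division points by minimizers. By (3.2) the resulting curve is a competitor, so
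$$L_b(\gamma_z)\le h_b(\ell e)+\ell,\qquad m\ell\le\mathcal H^1(\gamma_z)\le Cm\ell.\tag{5.4}$$
Set
$$T_z=\gamma_z+B_{3\delta}\ \subset\ \Sigma_z:=[z,z+\ell e]+B_{5K^2\ell}.$$
A point that is not good carries no highway.

Let $Q=[0,n\ell]^N$. Let $\Lambda$ be the set of points of $\ell\mathbb Z^N\cap Q$ at distance at least $n^{3/4}\ell$ from $\partial Q$. We call them *sites*, and call $z+[0,\ell)^N$ the *cell* of $z$. For $\zeta\subset\Lambda$, let $W^\zeta$ be the potential obtained by raising the realization of $f$ to $1$ on the sets $\gamma_z+B_{2\delta}$, $z\in\zeta$. Then
$$W\le W^\zeta\le\varepsilon,\qquad W^\zeta=\varepsilon\text{ on }\gamma_z\ \ (z\in\zeta),\qquad W^\zeta=W^{\zeta\setminus z}\text{ outside }T_z .$$
Given $a\in J$ and a $K$-Lipschitz function $g$ on $\partial Q$, define
$$U^\zeta(x)=\min\{g(y)+L_a^{W^\zeta}(\xi): y\in\partial Q,\ \xi\subset Q\text{ joins }y\text{ to }x\},$$
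$$\Delta_z(q)=U^{\zeta\setminus z}(z+\ell q)-U^{\zeta\setminus z}(z).$$
The function $U^\zeta$ is $K$-Lipschitz in $Q$.

Let $\kappa_0=(2\,N!\exp(4+\sqrt N))^{-1}$. Denote by $\mathcal N$ the family of convex, positively homogeneous functions $\mathfrak n$ with
$$|q|/\Theta\le\mathfrak n(q)\le|q|,\qquad\rho\,|\{\mathfrak n\le1\}|\le\kappa_0 .$$

**Lemma 5.2.** *For $n$ large and every $\omega\in\Omega_f$ there is $\zeta\subset\Lambda$, measurable in $\omega$, with the following properties.*

*(a) $\frac9{10}\rho n^N\le\#\zeta\le2\rho n^N$, and*
$$\#\{z\in\zeta\text{ not good}\}\le2\rho\,\#\{z\in\Lambda\text{ not good}\}+\theta\rho n^N .$$

*(b) $\#\{z\in\zeta: z+\ell q\in\zeta\}\le2\rho^2n^N$ for $q\in\mathbb Z^N$ with $0<|q|\le4\Theta$.*

*(c) For $\mathfrak n\in\mathcal N$ and distinct $z_1,\dots,z_k\in\zeta$,*
$$\sum_{i=1}^{k-1}\mathfrak n\Big(\frac{z_{i+1}-z_i}{\ell}+e\Big)\ge2(k-1)-\sqrt n.\tag{5.5}$$

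*(d) For all $a$ and $g$ as above, all $t\in\mathbb R$ and all $q\in\mathbb Z^N\cap B_{2\Theta}$,*
$$\#\{z\in\zeta:\Delta_z(q)<t\}\le2\rho\,\#\{z\in\Lambda:\Delta_z(q)<t+3\ell\}+\theta\rho n^N.$$

**Proof.** Put each site in $\zeta$ independently with probability $\rho$. We show that the properties hold with probability tending to $1$ as $n\to\infty$, uniformly in $\omega$. Chebyshev's inequality gives (b) and the first part of (a).

Suppose that some sites are revealed one at a time, in an order that may depend on what has been seen, and that $I_z\in\{0,1\}$ is known just before $z$ is revealed. Then $\exp\sum_z(\mathbf 1_{z\in\zeta}-2\rho)I_z$ has mean at most $1$, the sum running over those sites. Hence
$$\operatorname{Prob}\Big(\sum_z(\mathbf 1_{z\in\zeta}-2\rho)I_z>A\Big)\le\exp(-A).\tag{5.6}$$
With $I_z$ the indicator that $z$ is not good, this gives the rest of (a).

*Proof of (c).* Each $\mathfrak n\in\mathcal N$ is $1$-Lipschitz, so
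$$\rho\sum_{q\in\mathbb Z^N}\exp(4-\mathfrak n(q))\le\rho\exp(4+\sqrt N)\,N!\,|\{\mathfrak n\le1\}|\le\tfrac12 .$$
Sum $\exp\sum_i\big(4-\mathfrak n(\ell^{-1}(z_{i+1}-z_i)+e)\big)$ over all finite sequences of distinct points of $\zeta$. The mean of this sum is at most $2n^N$. Outside an event of probability $2n^N\exp(-2\sqrt n)$, the left side of (5.5) is therefore always at least $4(k-1)-2\sqrt n$. By compactness, there is a finite subset of $\mathcal N$ such that every element of $\mathcal N$ dominates one half of some element of the subset. This proves (c).

*Proof of (d).* First fix $a,g,t,q$. Split $\Lambda$ into the $M^N$ residue classes modulo $M\ell\mathbb Z^N$, where $M=\lceil10K^2\Theta\rceil$. Fix one class and condition on $\zeta$ outside it. We reveal the class in the order of Dijkstra's algorithm. Let $\zeta^\circ$ be the part of $\zeta$ known so far, and let $F=U^{\zeta^\circ}-\varphi$, a $2K$-Lipschitz function. Reveal next an unrevealed site $z$ at which $F$ is least. We claim that
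$$U^{\zeta\setminus z}=U^{\zeta^\circ}\quad\text{on }B_{2\Theta\ell}(z).$$

Clearly $U^{\zeta\setminus z}\le U^{\zeta^\circ}$. Take an optimal curve for $U^{\zeta\setminus z}(x)$, with $x$ in this ball. If it meets no tube $T_{z'}$ with $z'\in\zeta\setminus z$ unrevealed, its length is the same for $\zeta\setminus z$ and for $\zeta^\circ$, and equality holds. Otherwise let $y\in T_{z'}$ be its first point in such a tube. By (3.1), and since $F(z')\ge F(z)$,
$$U^{\zeta\setminus z}(x)-\varphi(x)\ge F(y)+\frac{|x-y|}K\ge F(z)-2K\Theta\ell+\frac{(M-3\Theta)\ell}{K}>F(x).$$
This contradicts $U^{\zeta\setminus z}\le U^{\zeta^\circ}$ and proves the claim.

Thus $\Delta_z(q)$ is known before $z$ is revealed. Apply (5.6) in each class with $A=\theta\rho n^N/M^N$. We obtain the inequality in (d), with $t$ in place of $t+3\ell$, outside an event of probability $M^N\exp(-\theta\rho n^N/M^N)$.

Up to constants, the data $g$ can be approximated within $\ell/4$ by a fixed family of at most $\exp(Cn^{N-1}\log n)$ of them. Optimal curves have length at most $Cn\ell$, so a grid of levels of mesh $1/(Cn)$ determines $U$ within $\ell/4$. These two replacements change $\Delta_z(q)$ by at most $\ell$. It then suffices to consider thresholds in $\ell\mathbb Z$ of size $O(\Theta\ell)$. The number of cases is $\exp(o(n^N))$, and a union bound proves (d).

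We have verified finitely many conditions, each measurable in $\omega$. Choose the first subset of $\Lambda$, in a fixed order, that satisfies them. ∎

Apply Theorem 2.1 to $Q$. In each cube $y+Q$, $y\in\Pi(\omega)$, use the configuration $y+\zeta(\tau_y\omega)$. Raise $f$ to $1$ on the $2\delta$-neighborhoods of all the resulting highways. This defines $f'$ and $W'$. In each cube, $W'$ is the corresponding $W^\zeta$. By (a),
$$\mathbb E(f'-f)\le Cm\rho\le\vartheta/2 .$$

### The effect on the effective Hamiltonian

We allow slightly more general potentials, for use in the Appendix. Call $W''$ a *sparse modification* of $W$ if $W\le W''\le\varepsilon$ and, almost surely, $\{W''\ne W\}$ is covered by closed sets $E_j$ with these two properties:

- their mutual distances are at least $n^{3/4}\ell$;
- each $E_j$ lies in $\bigcup_{z\in\zeta_j}\Sigma_z$, where $\zeta_j$ is a finite set of good points satisfying Lemma 5.2(c).

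The potential $W'$ is a sparse modification of $W$.

Given $P$ and $a$, write $\tilde h=h^W_a-\langle P,\cdot\rangle$. Let $\mathcal B$ be the compact set of pairs $(P,a)$ such that
$$P\in\mathcal P(b,e),\qquad\overline H_W(P)\le a\le\overline H(P)+\tfrac1m,\qquad\rho\,\big|\{q\in B_\Theta:\tilde h(q)\le2C_1r\}\big|\ge\kappa_0 .$$
The constant $C_1$ is fixed in the next proof. The first two conditions and (5.1) imply
$$0\le\tilde h\le2K|\cdot|,\qquad\tilde h(e)\le C.\tag{5.7}$$

**Lemma 5.3.** *If $W''$ is a sparse modification of $W$, then $\overline H_{W''}\le\overline H_W+\vartheta$ on $\mathcal K$. Moreover, $(P,\overline H_{W''}(P))\in\mathcal B$ for every $P\in\mathcal P(b,e)$.*

**Proof.** We first prove a criterion.

*Claim. Let $a\in[c_f+3\mu,a_1+2]$. Suppose that $\tilde h\ge t\,\mathfrak n$ for some $\mathfrak n\in\mathcal N$ and some $t\ge C_1(r+\tilde h(e))$. Then $\overline H_{W''}(P)<a$.*

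Call the sets $E_j\cap\Sigma_z$, $z\in\zeta_j$, *pieces*. Let $\xi$ be a curve from $0$ to $x$ that meets some piece. Let $y_1$ be its first point in a piece, and $y_1'$ its last point in that piece. Repeat the procedure from $y_1'$ with the pieces not yet used. We obtain distinct pieces, with base points $z_1,\dots,z_k$, and points $y_i,y_i'\in\Sigma_{z_i}$. Put $y_0'=0$ and $y_{k+1}=x$.

Between $y_i'$ and $y_{i+1}$ we have $W''=W$. One of these two points is within distance $\Theta\ell$ of a good point, and $\tilde h\ge|\cdot|/\Theta$. Hence (5.3) gives
$$S^W_a(y_i',y_{i+1})-\langle P,y_{i+1}-y_i'\rangle\ge\tfrac12\tilde h(y_{i+1}-y_i')-\ell .$$
Between $y_i$ and $y_i'$ we use only $W''\le W+\varepsilon$. The length of this part is at least $S^W_{a-\varepsilon}(y_i,y_i')\ge h^W_a(y_i'-y_i)-Cs$. Adding up,
$$L^{W''}_a(\xi)-\langle P,x\rangle\ge\tfrac12A-C(k+1)s,\tag{5.8}$$
where
$$A=\sum_{i=0}^k\tilde h(y_{i+1}-y_i')+\sum_{i=1}^k\tilde h(y_i'-y_i)\ge\tilde h(x).$$

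Both $y_i'-z_i$ and $z_{i+1}+\ell e-y_{i+1}$ lie within $O(\ell)$ of the segment $[0,\ell e]$. So, for $1\le i<k$ and $C_1$ large,
$$\tilde h(y_{i+1}-y_i')\ge\tilde h(z_{i+1}-z_i+\ell e)-2\tilde h(\ell e)-C\ell\ge\ell t\Big[\mathfrak n\Big(\frac{z_{i+1}-z_i}\ell+e\Big)-1\Big].$$
When two consecutive pieces belong to different sets $E_j$, the value of $\mathfrak n$ here is at least $(n^{3/4}-Cm)/\Theta\ge\sqrt n+2$. Apply (5.5) to each run of pieces within one $E_j$. It follows that $A\ge\ell t(k-1-\sqrt n)$.

Since $s\le\ell t/C_1$, for $C_1$ large the right side of (5.8) is at least $\tilde h(x)/4$ minus a constant independent of $x$ and $\xi$. Curves that meet no piece have length at least $S^W_a(0,x)$. Letting $|x|\to\infty$ in Theorem 3.1(i), we find $h^{W''}_a-\langle P,\cdot\rangle\ge\tilde h/4$. So $P$ is interior to $\{\overline H_{W''}\le a\}$. As $a>\min\overline H_{W''}$, the Claim follows.

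Let $P\in\mathcal K$ and $a=\overline H_W(P)+\vartheta$. Then $\tilde h\ge\vartheta|\cdot|/K$ by (5.1). Take $t=C_1(r+4Km)$ and $\mathfrak n=\vartheta|\cdot|/(Kt)$. This function belongs to $\mathcal N$ when $\rho$ is small and $\Theta$ is large, so the Claim gives the first assertion.

Now let $P\in\mathcal P(b,e)$ and $a=\overline H_{W''}(P)$. The first two conditions defining $\mathcal B$ hold, and so does (5.7). Set $t=2C_1r$ and $\mathfrak n=\tilde h/t\le|\cdot|$. The convex set $\{\mathfrak n\le1\}$ contains the unit ball. If it contained a point of norm $\Theta$, its volume within $B_\Theta$ would be at least $\Theta/C>\kappa_0/\rho$. Thus, if the third condition failed, this set would lie in $B_\Theta$ and $\mathfrak n$ would belong to $\mathcal N$. The Claim would then give $\overline H_{W''}(P)<a$, a contradiction. ∎

### The bottleneck

Fix $(P,a)\in\mathcal B$. Call $z\in\zeta$ *isolated* if no other point of $\zeta$ lies within distance $C_2m\ell$ of it, where $C_2$ is a large constant. Let $u$ solve $(H+W')(x,Du,\omega)=a$. By Theorem 3.1(ii), in each cube $u=U^\zeta$ with boundary datum $g=u$. We use this datum to define $\Delta_z(q)$.

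**Lemma 5.4.** *There is $\eta>0$ with the following property. Let $z\in\zeta$ be good and isolated, and let $q\in\mathbb Z^N\cap B_{2\Theta}$ satisfy $\tilde h(q-e)\le\eta r$. Suppose that $u$ and $u'$ are solutions at level $a$ and that, for both of them,*
$$\Delta_z(q)\ge\langle P,\ell q\rangle-\eta s.\tag{5.9}$$
*Then the oscillation of $u-u'$ on the cell of $z+\ell q$ is less than $C_0\delta$.*

**Proof.** We take $r\ge1/\eta$, so that $\ell\le\eta s$. A tilde denotes subtraction of the linear part: $\tilde u=u-\langle P,\cdot\rangle$, $\tilde U=U^{\zeta\setminus z}-\langle P,\cdot\rangle$, and $\tilde L(\xi)=L_a^{W^\zeta}(\xi)-\int\langle P,\dot\xi\rangle$. Fix $x$ in the cell of $z+\ell q$.

*Step 1: the gain from the highway.* For $y,y'\in B_{3\Theta\ell}(z)$ we have
$$\tilde U(y')-\tilde U(y)\le\tilde h(y'-y)+\ell,$$
because $z$ is good and the minimizers for $S^W_a(y,y')$ stay in $Q$. For $y\in T_z$, this and (5.7) give
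$$\tilde U(y)\le\tilde U(z)+C\ell,\qquad\tilde U(x)\le\tilde U(y)+C\eta s.$$
On the other hand, (5.9) gives $\tilde U(x)\ge\tilde U(z)-C\eta s$. Therefore
$$\tilde U=\tilde U(z)+O(\eta s)\quad\text{on }T_z\cup\{x\}.\tag{5.10}$$

Let $\Gamma=\langle P,\ell e\rangle-h^W_{a-\varepsilon}(\ell e)$. By (5.1) and (5.7), $\Gamma\ge s/K-C\ell\ge s/(2K)$. We have $W^\zeta=\varepsilon$ on $\gamma_z$ and $|a-\varepsilon-b|\le2/m$. So (5.4) and (5.2) give $\tilde L(\gamma_z)\le-\Gamma+C\ell$. Since $u(z)\le U^{\zeta\setminus z}(z)$, following $\gamma_z$ and then going to $x$ yields
$$\tilde u(x)\le\tilde U(z)-\Gamma+C\eta s.\tag{5.11}$$

*Step 2: optimal curves follow the highway.* Let $\xi$ be an optimal curve for $u(x)=U^\zeta(x)$. For small $\eta$, (5.10) and (5.11) give $\tilde u(x)<\tilde U(x)$, so $\xi$ meets $T_z$. Let $y$ and $y'$ be its first and last points in $T_z$, and let $\xi'$ be the subarc between them. The rest of $\xi$ has the same length for $\zeta$ and for $\zeta\setminus z$. Hence
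$$\tilde u(x)\ge\tilde U(y)+\tilde L(\xi')+\tilde U(x)-\tilde U(y').$$
Together with (5.10) and (5.11), this gives
$$\tilde L(\xi')\le-\Gamma+C\eta s.\tag{5.12}$$

By (3.2), $\xi'$ has Euclidean length at most $Cm\ell$. As $z$ is isolated, $\xi'$ meets no other tube, so $W^\zeta=W$ along $\xi'$ outside $T_z$. Let $\lambda$ be the Euclidean length that $\xi'$ travels outside $T_z$. Then
$$L^{W^\zeta}_a(\xi')\ge S^W_{a-\varepsilon}(y,y')+\varepsilon\lambda/K .$$
Write $y=z+t\ell e+O(\ell)$ and $y'=z+t'\ell e+O(\ell)$, with $t,t'\in[0,1]$. Sublinearity gives $h^W_{a-\varepsilon}((t'-t)\ell e)\ge(t'-t)h^W_{a-\varepsilon}(\ell e)$, whatever the sign of $t'-t$. Thus
$$\tilde L(\xi')\ge-(t'-t)\Gamma+\varepsilon\lambda/K-C\ell .$$
Comparing with (5.12), we obtain
$$|y-z|+|y'-z-\ell e|+\lambda\le C\eta m\ell.\tag{5.13}$$

*Step 3: a common point.* Parametrize $\gamma_z$ by arclength on $[0,l]$, where $l\ge m\ell$. By (3.2), the map $\gamma_z(t)\mapsto t$ extends to a $2K^2$-Lipschitz function $\Phi$ on $\mathbb R^N$. By (5.13), the values of $\Phi$ along $\xi'$ cover $[0,l]$ except for a set of measure $C\eta m\ell$. The values taken outside $T_z$ also have measure at most $C\eta m\ell$. Moreover, a point of $T_z$ at which $\Phi=t\in[0,l]$ lies within $9K^2\delta$ of $\gamma_z(t)$. We fix $\eta$ so small that $\xi$ passes within $9K^2\delta$ of $\gamma_z(t)$ for all $t$ outside a set of measure less than $l/4$.

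Given $x,x'$ in the cell, apply this to optimal curves for $u(x)$, $u(x')$, $u'(x)$ and $u'(x')$. All four pass within $9K^2\delta$ of one point $y_*$. Hence
$$u(x)=u(y_*)+S^{W'}_a(y_*,x)+O(\delta),$$
and likewise in the other three cases. Subtracting, we find $(u-u')(x)-(u-u')(x')=O(\delta)$. ∎

**Lemma 5.5.** *The triple $(W',P,a)$ is rigid for every $(P,a)\in\mathcal B$.*

**Proof.** Let $\nu\in\mathcal J(W',P,a)$. Sample $(u,u')$ from its conditional law given the realization of $H+W'$. This makes $\omega,u,u'$ jointly stationary.

For a stationary family of sites, define its *density* as the probability that the origin lies in one of their cells. By stationarity, this equals $n^{-N}$ times the expected number of those sites in the cube containing the origin, counted as zero if there is no such cube. The inequalities of Lemma 5.2 therefore pass to densities. The sites that are not good have density at most $\theta$, since their cells contain no regular point. The selected sites have density between $4\rho/5$ and $2\rho$.

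*Step 1: the basin.* Shrink the set in the definition of $\mathcal B$ by the factor $\eta/(400C_1)$. Take the integer points whose unit cubes meet the shrunken set, and translate them by $e$. With
$$\kappa_1=\min\{(\eta/(400C_1))^N\kappa_0,\ 1/16\},$$
we can select among them a set $D\subset\mathbb Z^N\cap B_{2\Theta}$ such that
$$\kappa_1/\rho\le\#D\le2\kappa_1/\rho,\qquad\tilde h(q),\ \tilde h(q-e)\le\eta r/100\quad\text{for }q\in D.$$
Here we used (5.7) and the fact that $r$ is large.

*Step 2: most highways are effective.* Fix $q\in D$ and put
$$X(y)=S^W_a(y,y+\ell q)-u(y+\ell q)+u(y).$$
Define $X'$ in the same way from $u'$. These stationary functions are $4K$-Lipschitz, and they are nonnegative because $W'\ge W$. For $\theta$ small, (5.3) gives $\mathbb ES^W_a(0,\ell q)\le h^W_a(\ell q)+\ell$. The condition on the mean of $u+u'$ then yields
$$\mathbb E[X(0)+X'(0)]\le2(\tilde h(\ell q)+\ell)\le\eta s/25 .$$
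By Markov's inequality,
$$\mathbb P(X(0)\ge\eta s/2)+\mathbb P(X'(0)\ge\eta s/2)\le2/25.\tag{5.14}$$

Suppose that $z\in\Lambda\setminus\zeta$ is good and $\Delta_z(q)<\langle P,\ell q\rangle-\eta s+3\ell$. Then $U^{\zeta\setminus z}=u$, so $X\ge\eta s-C\ell\ge\eta s/2$ on the cell of $z$. Apply Lemma 5.2(d) to $u$ and to $u'$, and use (5.14). The selected sites at which (5.9) fails for one of the two solutions have density at most
$$2\rho\big(\tfrac2{25}+2\theta+4\rho\big)+2\theta\rho .$$
By Lemma 5.2(a) and (b), the selected sites that are not good or not isolated have density at most $3\theta\rho+Cm^N\rho^2$. Call $z$ *effective for $q$* if it satisfies all the hypotheses of Lemma 5.4. For $\rho$ and $\theta$ small, these sites have density at least $\rho/2$.

*Step 3: counting.* Let $Y$ be the number of $q\in D$ for which the origin lies in the cell of $z+\ell q$, for some $z$ effective for $q$. Step 2 and Lemma 5.2(b) give
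$$\mathbb EY\ge\kappa_1/2,\qquad\mathbb E[Y(Y-1)]\le2\rho^2(\#D)^2\le8\kappa_1^2 .$$
Hence $\mathbb P(Y\ge1)\ge\mathbb EY-\frac12\mathbb E[Y(Y-1)]\ge\kappa_1/4$. The probability that the origin lies in a cell that does not contain $B_R$ is at most $2NR/\ell$. For $\ell$ large, Lemma 5.4 therefore gives
$$\nu\big(\operatorname{osc}_{B_R}(u-u')<C_0\delta\big)>\kappa:=\kappa_1/5 .$$
The constant $\kappa$ does not depend on $\varepsilon,\delta,R,m,\vartheta$ or $W$. ∎

Lemma 5.3, applied to $W'$, and Lemma 5.5 prove Proposition 5.1. The proof of Theorem 3.3 is complete.

## 6. Open questions

Our perturbations contain rare structures of arbitrarily large length, so they have no finite range of dependence. The main remaining problem is the following.

(1) *Does Theorem 3.3 describe Poisson or i.i.d. potentials when $N\ge3$?*

The constant $\kappa$ degenerates as $\mu\to0$, and our argument says nothing at the minimum level. The interior of the flat part is covered by the criterion of [DS1]. This leaves its boundary.

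(2) *Does a generic Hamiltonian have correctors on the boundary of the flat part?*

The quasi-periodic potentials built in the Appendix are smooth in $x$, but only continuous on the torus.

(3) *Is the conclusion also generic among smooth functions on the torus?*

## Appendix

Let $\Omega$ be a compact metrizable abelian group with Haar measure. Let $\tau_x\omega=\omega+\iota(x)$, where $\iota:\mathbb R^N\to\Omega$ is a continuous injective homomorphism with dense range. Assume that $H$ is jointly continuous in $(x,p,\omega)$. This is the almost periodic setting with no exact periods. When $\Omega$ is a torus, it is the quasi-periodic one.

**Theorem A.1.** *The conclusions of Theorem 3.3 hold for a residual set of $V\in C(\Omega)$. They also hold for a residual set in the closed subspace of $\mathcal V$ formed by the potentials that are continuous on $\Omega$ together with all their derivatives in $x$.*

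**Proof.** The argument of Section 4 applies in both spaces once we know that Proposition 5.1 preserves the continuity of $f$. So assume that $f$ is continuous.

If $\omega$ and $\omega'$ are close, the two realizations of $H+W$ are uniformly close for bounded $p$. By (5.1), the functions $\omega\mapsto S^W_a(y,y',\omega)/|y-y'|$ are equicontinuous, and the same holds for $S_a$. The convergence in Theorem 3.1(i) is therefore uniform in $\omega$. For $\ell$ large, every point is regular for every $\omega$.

Construct $f'$ and $W'$ as in Section 5. Then $f'=\max\{f,\mathbf 1_T\}$, where $T$ is the set of $\omega$ for which the origin is within $2\delta$ of a new highway. Take a compact set $F\subset T$ of nearly the same measure, and a small closed neighborhood $F'$ of $F$. Let $\psi:\Omega\to[0,1]$ be continuous, equal to $1$ on $F$ and supported in $F'$. Put $f''=\max\{f,\psi\}$ and $W''=W_{f''}$.

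We check that $W''$ is a sparse modification of $W$. Let $Y(\omega)=\{x:\tau_x\omega\in F'\}$ and $B=B_{3\sqrt N\,n\ell}$. If $F'$ is small enough, then for every $\omega$ there is $\omega'$ such that
$$Y(\omega)\cap B\subset\{x:\tau_x\omega'\in F\}+B_1 .$$
Otherwise, shrink $F'$ to $F$ and let $\omega'$ be a limit point of the offending $\omega$ to get a contradiction.

Link two points of $Y(\omega)$ when their distance is at most $\frac54n^{3/4}\ell$. Highways in different cubes are at least $\frac32n^{3/4}\ell$ apart. By the inclusion above, applied around any point of a linked class, that class lies within distance $1+2\delta$ of a translate of the highways of one cube. The $\delta$-neighborhoods of the classes therefore serve as the sets $E_j$.

By Lemma 5.3, $\overline H_{W''}\le\overline H_W+\vartheta$ on $\mathcal K$, and $(P,\overline H_{W''}(P))\in\mathcal B$ for $P\in\mathcal P(b,e)$. We can make $\mathbb E|f''-f'|$ arbitrarily small. Then $\mathbb E(f''-f)\le\vartheta$. By Lemmas 5.5 and 4.2 and the compactness of $\mathcal B$, the triple $(W'',P,a)$ is rigid for all $(P,a)\in\mathcal B$. Thus the continuous function $f''$ satisfies the conclusion of Proposition 5.1. ∎

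## References

[AB] K. S. Alexander, Q. Berger, *Geodesics toward corners in first passage percolation*, arXiv:1709.09072.

[BC] P. Bernard, G. Contreras, *A generic property of families of Lagrangian systems*, Ann. of Math. 167 (2008).

[BCK] Y. Bakhtin, E. Cator, K. Khanin, *Space-time stationary solutions for the Burgers equation*, J. Amer. Math. Soc. 27 (2014).

[CS] P. Cardaliaguet, P. E. Souganidis, *On the existence of correctors for the stochastic homogenization of viscous Hamilton–Jacobi equations*, arXiv:1704.07602.

[DFIZ] A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique, *Convergence of the solutions of the discounted Hamilton–Jacobi equation*, Invent. Math. 206 (2016).

[DH] M. Damron, J. Hanson, *Busemann functions and infinite geodesics in two-dimensional first-passage percolation*, Comm. Math. Phys. 325 (2014).

[DS0] A. Davini, A. Siconolfi, *Exact and approximate correctors for stochastic Hamiltonians: the 1-dimensional case*, Math. Ann. 345 (2009).

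[DS1] A. Davini, A. Siconolfi, *A metric analysis of critical Hamilton–Jacobi equations in the stationary ergodic setting*, arXiv:0907.5332.

[DS2] A. Davini, A. Siconolfi, *Weak KAM Theory topics in the stationary ergodic setting*, arXiv:0907.5334.

[HM] O. Häggström, R. Meester, *Asymptotic shapes for stationary first passage percolation*, Ann. Probab. 23 (1995).

[HN] C. D. Howard, C. M. Newman, *Geodesics and spanning trees for Euclidean first-passage percolation*, Ann. Probab. 29 (2001).

[Is] H. Ishii, *Almost periodic homogenization of Hamilton–Jacobi equations*, International Conference on Differential Equations (Berlin, 1999), World Scientific, 2000.

[JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *Strong existence and uniqueness of the tilt-indexed Busemann process in the planar corner growth model*, arXiv:2507.08757.

[Li] D. A. Lind, *Locally compact measure preserving flows*, Adv. Math. 15 (1975).

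[LPV] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton–Jacobi equations*, unpublished, 1987.

[LS] P.-L. Lions, P. E. Souganidis, *Correctors for the homogenization of Hamilton–Jacobi equations in the stationary ergodic setting*, Comm. Pure Appl. Math. 56 (2003).

[LTZ] G. Liu, S. N. T. Tu, J. Zhang, *Correctors for one-dimensional stationary Hamilton–Jacobi equations in quasi-periodic environments*, arXiv:2612.28511.

[Ma] R. Mañé, *Generic properties and problems of minimizing measures of Lagrangian systems*, Nonlinearity 9 (1996).

[RT] F. Rezakhanlou, J. E. Tarver, *Homogenization for stochastic Hamilton–Jacobi equations*, Arch. Ration. Mech. Anal. 151 (2000).

[So] P. E. Souganidis, *Stochastic homogenization of Hamilton–Jacobi equations and some applications*, Asymptot. Anal. 20 (1999).
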